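\documentclass[11pt]{amsart}
\usepackage{amscd,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sX}{\mathcal X}
\newcommand{\sY}{\mathcal Y}
\newcommand{\sT}{\mathcal T}
\newcommand{\sG}{\mathcal G}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bC}{\mathbf C}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bK}{\mathbf K}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bU}{\mathbf U}
\newcommand{\St}{\mathrm{St}}
\newcommand{\SH}{\mathrm{SH}}
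\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Riemann-Roch with optimal coefficients]
{Riemann-Roch theorem for Deligne-Mumford stacks with optimal coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the coefficients needed for the Grothendieck-Riemann-Roch
isomorphism on complex Deligne-Mumford stacks. For separated stacks of
dimension at most $d\ge1$ whose stabilizers have exponent dividing $N$, higher
$G$-theory is covariantly isomorphic to the higher Chow groups of the inertia
stack, in all degrees, once $2N\,d!$ is inverted. No prime can be omitted.
The stacks need not be quotients and their coarse spaces need not be
quasi-projective. Over an arbitrary field it suffices to invert $N(d+2)!$, and
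over a global field the exact answer is $N(d+1)!$.
\end{abstract}
\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

For a quasi-projective scheme $X$ over a field, the Riemann-Roch theorem of
Baum-Fulton-MacPherson \cite{BFM} and Bloch \cite{Bl} is an isomorphism
$G_i(X)_\Q\simeq\CH_*(X,i)_\Q$ that commutes with proper push-forward.
The Chow groups of a Deligne-Mumford stack are too small for such a statement.
The work of To\"en \cite{To1} and Edidin-Graham \cite{EG} showed that one
should use those of its inertia stack. Krishna and Sreedhar
\cite[Theorem~1.1]{KS} then obtained a covariant isomorphism
$G_i(\sX)_\C\simeq\CH_*(I_\sX,i)_\C$ for separated complex quotient stacks
with quasi-projective coarse spaces.

Complex coefficients erase all torsion, and one would like to know how much of
this loss is necessary. There are three apparent reasons for enlarging the
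coefficients. The characters of the stabilizers involve roots of unity and the
orders of these groups. The Todd class involves the primes up to $\dim\sX+1$.
Finally, the usual argument with Adams operations \cite{So2} splits $G_i$ only
after inverting the primes up to about $\dim\sX+i$. If all $i$ are to be
treated together, this last argument gives nothing better than $\Q$, even for
smooth schemes.

We show that the roots of unity and the dependence on $i$ can both be avoided,
and we find the smallest possible coefficient ring over $\C$.

\subsection{Main results}
For a field $k$ and integers $d,N\ge1$, let $\St_k(d,N)$ denote the class of
separated Deligne-Mumford stacks of finite type over $k$, of dimension at most
$d$, whose geometric stabilizers have exponent dividing $N$. As in
\cite[\S~10]{KS}, the higher Chow groups of a stack $\sX$ are by definition
those of its coarse space $\sX_c$. For algebraic spaces they are recalled in
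\S~\ref{sec:BM}. We write $A_R=A\otimes_\Z R$.

\begin{thm}\label{thm:A}
Let $k$ be algebraically closed of characteristic zero and let $R$ be a
torsion-free commutative ring. If $2N\,d!$ is invertible in $R$, there are
$R$-linear isomorphisms $\tau_\sX$, for all $\sX\in\St_k(d,N)$ and all
$i\ge0$, such that
\begin{equation}\label{eqn:main}
\begin{CD}
G_i(\sX)_R @>{\tau_\sX}>> \CH_*(I_\sX,i)_R\\
@V{f_*}VV @VV{f^I_*}V\\
G_i(\sY)_R @>{\tau_\sY}>> \CH_*(I_\sY,i)_R
\end{CD}
\end{equation}
commutes for every proper morphism $f:\sX\to\sY$ in $\St_k(d,N)$.

Conversely, suppose that such isomorphisms exist for $i=0$ on the smooth
quotient stacks in $\St_k(d,N)$ with quasi-projective coarse spaces. Then
$2N\,d!$ is invertible in $R$.
\end{thm}

Taking $k=R=\C$ gives the statements of \cite[Theorems~1.1, 1.2]{KS}, without
their quotient and quasi-projectivity hypotheses. For $d\ge2$, the optimal
ring is $\Z[1/(N\,d!)]$. In particular, an odd prime $d+1$ need not be
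inverted, although it divides the denominator of the Todd class.

Over other fields one has to replace $I_\sX$ by the cyclotomic inertia stack
$J_\sX$ (\S~\ref{sec:J}). A proper morphism is called \emph{tame} if the
kernels of the induced maps of stabilizers have order invertible in $k$.
This condition is automatic in characteristic zero, and it ensures that $f_*$
is defined on $G$-theory. The stacks themselves may be wild.

\begin{thm}\label{thm:B}
Let $k$ be any field. Put $M=(d+1)!$ if $k$ has positive characteristic, is a
number field, or contains $\overline\Q$. Put $M=(d+2)!$ otherwise. If $NM$ is
invertible in a commutative ring $R$, there are isomorphisms
\[
\tau_\sX:G_i(\sX)_R\xrightarrow{\ \simeq\ }\CH_*(J_\sX,i)_R
\qquad(\sX\in\St_k(d,N),\ i\ge0)
\]
that commute with push-forward along tame proper morphisms.

Conversely, the existence of such isomorphisms forces $N\,d!$ to be invertible
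in $R$. It forces $N(d+1)!$ to be invertible if $k$ has a central division
algebra of degree $d+1$. Hence $\Z[1/(N(d+1)!)]$ is optimal for every global
field.
\end{thm}

On algebraic spaces, our maps lift the usual rational Riemann-Roch
transformation. To our knowledge, the bounds in both theorems are new already
for smooth projective varieties. The passage from spaces to stacks rests on the
following form of the Atiyah-Segal isomorphism of \cite[Theorem~1.3]{KS}.

\begin{thm}\label{thm:C}
For any field $k$ and $\sX\in\St_k(d,N)$, there is an equivalence of spectra
\[
\vartheta_\sX:G(\sX)[1/N]\xrightarrow{\ \simeq\ }G((J_\sX)_c)[1/N].
\]
It commutes with push-forward along tame proper morphisms, and it is the
identity when $\sX$ is an algebraic space.
\end{thm}

The map $\vartheta_\sX$ involves a choice of normal bases of cyclotomic rings.
We do not assert that its complexification is the map of \cite{KS}.

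For a general field, our result falls short of an exact answer. When $d\ge2$,
the two bounds in Theorem~\ref{thm:B} differ by at most one prime, namely $d+1$
or $d+2$. In particular, we do not know whether $M=(d+1)!$ works over every
field of characteristic zero.

We now compare these results with earlier work. Decompositions of equivariant
$K$-theory with bounded denominators are due to Vistoli \cite{Vi} and
Vezzosi-Vistoli \cite{VV}. To\"en \cite{To1,To2} compared $G$-theory with the
\'etale $G$-theory of the inertia stack, with coefficients containing $\Q$.
Sala \cite{Sa} treats quotient stacks with finite cyclotomic inertia, and
Choudhury-Deshmukh-Hogadi \cite{CDH} give a motivic isomorphism for smooth
stacks. Both work rationally. Pushing forward from the cyclotomic inertia and
removing roots of unity by normal bases belong to this circle of ideas (see
especially \cite{Sa}), and we claim no novelty for these devices.

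For schemes, integrality of the Chern character on $G_0$ was studied by Haution
\cite{Ha}. The results closest to ours in higher degrees are those of Kahn. He
split the $K$-theory with finite coefficients of non-exceptional semi-local
rings \cite{Ka2}. He also proved that the motivic spectral sequence of a field
containing a separably closed field degenerates \cite{Ka4}. We use his
divisibility theorem and his description of twisted Galois cohomology
\cite{Ka1,Ka3} in \S~\ref{sec:general}.

\subsection{Outline of the proofs}
In \S~\ref{sec:stacks} we construct finite covers of a stack by spaces, of
degree prime to a given $p\nmid N$. We use them in \S~\ref{sec:geo} to map the
$G$-theory of the coarse space naturally to that of the stack. In
\S~\ref{sec:AS} we apply this to $J_\sX$, twist by a fixed representation, and
push forward to $\sX$. The resulting map is covariant by construction, and its
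invertibility can be checked on residual gerbes. This proves
Theorem~\ref{thm:C}.

It remains to split the slice filtration (\S~\ref{sec:BM}) on the $G$-theory of
spaces, one prime $p$ at a time. Over algebraically closed fields and number
fields, few higher Chow groups fail to be uniquely divisible, and Adams
operations separate almost all of them (\S~\ref{sec:closed}). The case $p=d+1$
needs an additional construction with the Albanese variety. Over a general
field there is no bound on cohomological dimension. Instead we use that $G_i$
of a $d$-dimensional space depends on only $d+1$ consecutive homotopy modules of
the $K$-theory spectrum, and we split the filtration in every such range
(\S~\ref{sec:general}). The last section assembles the proofs and gives the
examples for the lower bounds.

\section{Stacks and their inertia}\label{sec:stacks}

\subsection{Assumptions and notations}
Let $e$ be the characteristic exponent of $k$. A \emph{stack} is a separated
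Deligne-Mumford stack of finite type over $k$, and a \emph{space} is a stack
that is an algebraic space. We write $X_{(r)}$ for the set of points of a space
$X$ whose closure has dimension $r$. Colimits of spectra are homotopy colimits.

The map $\sX\to\sX_c$ is proper and bijective on geometric points \cite{KM}.
For $x\in\sX_c$ and a stack $\sT$ over $\sX_c$, let $\sT_x$ be the fiber over
$x$. The residual gerbe $\sG_x=(\sX_x)_{\rm red}$ is a gerbe over a finite purely
inseparable extension $F_x$ of $k(x)$. If the stabilizer has order prime to $e$,
then $F_x=k(x)$.

Let $G(\sX)$ be the $K$-theory spectrum of $D^b_{\rm coh}(\sX)$. We use its
standard properties freely; see \cite{To1,Kh2}. A tame proper morphism is the
composite of a relative coarse space map, whose push-forward is exact, and a
representable proper map (\cite[Theorem~3.1]{AOV}, \cite[Lemma~2.3.4]{AV}). So
$G$ is a functor for tame proper morphisms.

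\subsection{The cyclotomic inertia stack}\label{sec:J}
Let $n$ be the largest divisor of $N$ prime to $e$, and put $\mu=\mu_n$. For
$\sX\in\St_k(d,N)$, let $J_\sX=\underline{\Hom}(B\mu,\sX)$ (compare
\cite[\S~3]{AGV}). It classifies an object $x$ of $\sX$ together with a
homomorphism $\alpha:\mu\to\underline{\rm Aut}(x)$.

A primitive $n$-th root of unity identifies $J_\sX$ with the closed substack
$\{g^n=1\}$ of $I_\sX$. Hence $J_\sX\to\sX$ is finite and unramified,
$J_\sX\in\St_k(d,N)$, and $J$ preserves tame proper morphisms. Under the
hypothesis of Theorem~\ref{thm:A}, we fix such a root and identify $J_\sX$ with
$I_\sX$.

The evaluation map ${\rm ev}:B\mu\times J_\sX\to\sX$ is natural in $\sX$. It is
proper and quasi-finite, since its composite with the finite cover
$J_\sX\to B\mu\times J_\sX$ is finite. On stabilizers it is
$(t,h)\mapsto\alpha(t)h$, whose kernel is isomorphic to $\mu$. So ${\rm ev}$ is
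tame and ${\rm ev}_*$ is exact.

\subsection{Covers of degree prime to $p$}

\begin{lem}\label{lem:cover}
Let $\sY\in\St_k(d,N)$, let $y\in\sY_c$, and let $p\nmid N$ be a prime. There is
a finite morphism $W\to\sY$ from a space such that $W_y$ is the spectrum of a
field $E$ and is \'etale over $\sG_y$ of degree prime to $p$.
\end{lem}
\begin{proof}
We may assume that $\sY$ is integral with generic point $y$. By
\cite[Th\'eor\`eme~16.6]{LM}, it has a finite, generically \'etale cover by an
integral scheme $T$. Normalizing $T$ in a Galois closure of $T_y\to\sG_y$, we may
assume that $T=\Spec_\sY\mathcal A$ is normal and generically Galois over
$\sY$. The Galois group acts on $\mathcal A$. Let $P$ be a Sylow $p$-subgroup
and put $W=\Spec_\sY\mathcal A^P$. This is integral and generically \'etale of
degree prime to $p$.

It remains to see that $W$ has trivial stabilizers. Take a geometric point of
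$\sY$ with stabilizer $H$, and let $S$ be the set of points of the fiber of $T$
over it. The groups $H$ and $P$ act on $S$, and these actions commute. The
action of $H$ is free because $T$ is a scheme. The points of the fiber of $W$
are the $P$-orbits in $S$. The stabilizer in $H$ of such an orbit acts freely on
it, so it is a $p$-group. It is trivial because $p\nmid|H|$.
\end{proof}

\section{The geometric part of $G$-theory}\label{sec:geo}

Let $\sT$ be a stack over a space $X$. Filter $D^b_{\rm coh}(\sT)$ by the
dimension of the image of the support in $X$. Localization and d\'evissage give
a finite filtration of $G(\sT)$ with
\begin{equation}\label{eqn:gr}
{\rm gr}_r\,G(\sT)\simeq\bigoplus_{x\in X_{(r)}}G(\sT_x).
\end{equation}
Tame proper push-forward over $X$, flat pull-back over $X$, and tensoring with a
vector bundle preserve this filtration. They induce the corresponding
operations on the fibers.

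For a stack $\sY$, let $\mathcal C(\sY)$ be the category of spaces with a proper
morphism to $\sY$. Its binary products are the fiber products over $\sY$. Put
\[
G^{\rm geo}(\sY)=\colim_{Z\in\mathcal C(\sY)}G(Z).
\]
Push-forward defines maps $\gamma:G^{\rm geo}(\sY)\to G(\sY_c)$ and
$\iota:G^{\rm geo}(\sY)\to G(\sY)$. Both are natural for tame proper morphisms.

\begin{prop}\label{prop:geo}
Let $\sY\in\St_k(d,N)$. After inverting $N$, the map $\gamma$ is an equivalence,
and so is each of the maps
$\gamma_y:\colim_ZG(Z_y)\to G(k(y))$, for $y\in\sY_c$.
\end{prop}
\begin{proof}
By \eqref{eqn:gr}, it suffices to treat $\gamma_y$ after localizing at a prime
$p\nmid N$. Put $\Phi(Z)=G(Z\times_\sY\sG_y)_{(p)}\simeq G(Z_y)_{(p)}$. Choose
$W$ as in Lemma~\ref{lem:cover}, of degree $r$ over $\sG_y$. Let $W_\bullet$ be
its \v Cech nerve in $\mathcal C(\sY)$.

We first claim that $\colim_m\Phi(Z\times_\sY W_m)\simeq\Phi(Z)$ for every $Z$.
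The spaces $T_m=Z\times_\sY W_m\times_\sY\sG_y$ form the \v Cech nerve of a finite
\'etale cover $g:T_0\to T_{-1}=Z\times_\sY\sG_y$ of degree $r$. Consider the
augmented complex $G_i(T_\bullet)_{(p)}$ with differential
$\partial=\sum(-1)^jd_{j*}$, and put $h=d_0^*$. By base change and the projection
formula, $\partial h+h\partial$ is multiplication by $[g_*\sO]$. The operator
$[g_*\sO]-r$ lowers the filtration of $G_i(T_m)$ by dimension of support, so it
is nilpotent. Thus an automorphism of the complex is null-homotopic. The complex
is therefore acyclic, and the claim follows.

Next we claim that $\colim_m\Phi(W_m)\simeq G(k(y))_{(p)}$. This time take
$T_m=W_m\times_\sY\sG_y$ and $T_{-1}=\Spec F_y$. Let $H$ be the geometric
stabilizer at $y$. Then $r=|H|\,[E:F_y]$, and $T_1\to T_0\times_{F_y}T_0$ is an
\'etale cover of degree $|H|$ of an Artinian scheme. Define $h$ as before,
except that in degree $-1$ it is $|H|$ times the pull-back. Then
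$\partial h+h\partial=r$, so the colimit is $G(F_y)_{(p)}$. If $F_y\ne k(y)$, then
$e\mid N$, and the transfer for the purely inseparable extension $F_y/k(y)$ is a
$p$-local equivalence. This proves the second claim.

Finally, $Z\mapsto Z\times_\sY W_m$ is a right adjoint from $\mathcal C(\sY)$ to
its slice over $W_m$. It is therefore cofinal, and
$\colim_Z\Phi(Z\times_\sY W_m)\simeq\Phi(W_m)$. Interchanging the colimits over
$Z$ and $m$ finishes the proof.
\end{proof}

The degree $[E:k(y)]$ is prime to $p$. On $p$-local homotopy groups,
$\gamma_y^{-1}$ is therefore $[E:k(y)]^{-1}$ times the composite
\begin{equation}\label{eqn:inverse}
G(k(y))\longrightarrow G(E)=G(W_y)\longrightarrow\colim_ZG(Z_y),
\end{equation}
in which the first arrow is pull-back.

\section{The Atiyah-Segal map}\label{sec:AS}

\subsection{The twisting representation}
Write $\chi_a$, with $a\in\frac1n\Z/\Z$, for the characters of $\mu$. Define a
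representation of $\mu$ by
\[
V=\bigotimes_{q\mid n,\ q\ {\rm prime}}
\Big(\bigoplus_{qa=0}\chi_a\ \oplus\bigoplus_{s\ge1,\ q^s\mid n}\chi_{1/q^s}\Big).
\]
Its space of invariants has dimension one. For a finite group $H$, let $R(H)$ be
the Grothendieck group of its representations over an algebraically closed
extension of $k$. For $\alpha:\mu\to H$, let $\alpha_*V\in R(H)$ be the
push-forward along $B\mu\to BH$. It is obtained by taking invariants under
$\ker\alpha$ and then inducing to $H$.

\begin{lem}\label{lem:char}
Suppose that the exponent of $H$ divides $N$. As $\alpha$ runs through the
conjugacy classes of homomorphisms $\mu\to H$, the elements $\alpha_*V$ form a
basis of $R(H)[1/N]$.
\end{lem}
\begin{proof}
The number of these classes is the rank of $R(H)$ \cite[\S~18.2]{Se}, so it
suffices to prove generation. Invert $N$ throughout.

By Artin's induction formula \cite[\S~9.4]{Se}, reduced modulo $e$ if $e>1$, the
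group $R(H)$ is generated by representations induced from cyclic subgroups. For
a cyclic group, induction from the subgroup of elements of order prime to $e$ is
surjective. We may therefore assume $H=\mu_m$ with $m\mid n$. By induction on
$m$, we may also work modulo representations induced from proper subgroups.

Put $\zeta_m=\exp(2\pi\sqrt{-1}/m)$. Then
$R(H)[1/N]=\prod_{m'\mid m}\Z[1/N,\zeta_{m'}]$, and the induced representations
generate the factors with $m'\ne m$. In the remaining factor, the elements
$\alpha_*V$ with $\alpha$ surjective are the Galois conjugates of
\[
\theta_m=\prod_{q^s\Vert m}\theta_{q^s},\qquad
\theta_{q^s}=\zeta_q+\zeta_{q^2}+\dots+\zeta_{q^s}.
\]
We must show that they span $\Z[1/N,\zeta_m]$. Taking tensor products reduces
this to $m=q^s$. The case $s=1$ is clear. For $s\ge2$, the trace of
$\theta_{q^s}$ to $\Q(\zeta_{q^{s-1}})$ is $q\theta_{q^{s-1}}$. By induction, the
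span contains $\Z[1/N,\zeta_{q^{s-1}}]$. It then contains all conjugates of
$\zeta_{q^s}$ as well.
\end{proof}

\subsection{From $G_0$ to higher $G$-theory}

\begin{lem}\label{lem:alg}
Let $A$ and $B$ be finite-dimensional algebras over a field $F$, with $B$
commutative, and let $p$ be a prime. If $p={\rm char}\,F$, assume that $A$ and
$B$ are separable. Let $T$ be an $F$-linear exact functor from finite
$B$-modules to finite $A$-modules. If $T$ induces an isomorphism
$G_0(B_{\overline F})_{(p)}\to G_0(A_{\overline F})_{(p)}$, then it induces
isomorphisms $G_i(B)_{(p)}\to G_i(A)_{(p)}$ for all $i$.
\end{lem}
\begin{proof}
By transfer, the kernel and cokernel inject into those over any finite extension
of degree prime to $p$. Passing to a colimit, we may assume that every finite
extension of $F$ has $p$-power degree. Then $F$ is perfect unless
$p={\rm char}\,F$. In either case, the semisimple quotients of $A$ and $B$ are
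separable. By d\'evissage, we may assume that $B$ is \'etale.

Let $\Gamma$ be the absolute Galois group of $F$. As
$G_0(B)=G_0(B_{\overline F})^\Gamma$, the hypothesis shows that
$G_0(A)_{(p)}\to G_0(A_{\overline F})_{(p)}^\Gamma$ is surjective. This map sends
a simple module to its Schur index times the sum of a Galois orbit of simple
modules. So the Schur indices are prime to $p$. They are also powers of $p$, and
hence equal one.

The semisimple quotient of $A$ is thus Morita equivalent to an \'etale algebra
$A'$. Write $T$ as the tensor product with a bimodule, and filter this bimodule
by powers of the radical of $A$. By additivity and d\'evissage, $T$ acts on all
$G_i$ through a class in $K_0(A'\otimes_FB)$. For \'etale algebras, there is an
identification
\[
K_0(A'\otimes_FB)=\Hom_\Gamma(K_0(B_{\overline F}),K_0(A'_{\overline F}))
\]
compatible with composition. Our class therefore has a two-sided inverse in
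$K_0(B\otimes_FA')_{(p)}$.
\end{proof}

\subsection{The Atiyah-Segal correspondence}
Let $\Theta:G(J_\sX)\to G(\sX)$ be induced by the exact functor
$\mathcal F\mapsto{\rm ev}_*(V\boxtimes\mathcal F)$. After inverting $N$, define
\[
\varphi_\sX:G((J_\sX)_c)\xrightarrow{\gamma^{-1}}G^{\rm geo}(J_\sX)
\xrightarrow{\iota}G(J_\sX)\xrightarrow{\Theta}G(\sX).
\]

\begin{proof}[Proof of Theorem~\ref{thm:C}]
All three arrows are natural for tame proper morphisms. For $\Theta$, this holds
because ${\rm ev}$ is natural and $V\boxtimes-$ commutes with push-forward. If
$\sX$ is a space, then $\varphi_\sX$ is the identity, since $\dim V^\mu=1$. It
suffices to show that $\varphi_\sX$ is an equivalence, for we can then put
$\vartheta_\sX=\varphi_\sX^{-1}$.

Localize at $p\nmid N$ and filter all terms by supports in $\sX_c$. As
$(J_\sX)_c\to\sX_c$ is finite, this is also the filtration used in
Proposition~\ref{prop:geo}. We are reduced to the map
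\[
\bigoplus_yG_i(k(y))_{(p)}\longrightarrow G_i(\sG_x)_{(p)},
\]
where $x\in\sX_c$ and $y$ runs through the points of $(J_\sX)_c$ over $x$.

For each $y$, choose $E_y$ by Lemma~\ref{lem:cover}. Evaluation gives a map
$\epsilon_y:B\mu\times\Spec E_y\to\sG_x$. By \eqref{eqn:inverse}, our map is
induced, up to a unit on each summand, by the functor
\[
T\big((M_y)_y\big)=\bigoplus_y\epsilon_{y*}\big(V\boxtimes(M_y\otimes_{k(y)}E_y)\big).
\]

Put $F=k(x)$ and $B=\prod_yk(y)$. The direct image of $\sO$ from a finite \'etale
cover of $\sG_x$ by a scheme is a projective generator of the coherent sheaves on
$\sG_x$. These are therefore the finite modules over a finite-dimensional
$F$-algebra $A$, compatibly with extension of $F$. If $p=e$, then $e\nmid N$. In
that case $A$ is separable by Maschke's theorem, and $B$ is separable because
$\Spec E_y\to\sG_x\to\Spec F$ is unramified.

Let $H$ be the geometric stabilizer at $x$. Then $G_0(A_{\overline F})=R(H)$. The
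simple $B_{\overline F}$-modules correspond to the conjugacy classes of
homomorphisms $\alpha:\mu\to H$. If $\alpha$ lies over $y$, the corresponding
simple module is sent to $[E_y:k(y)]\,\alpha_*V$, since
$E_y\otimes_{k(y)}\overline F$ has length $[E_y:k(y)]$. This integer is prime to
$p$. Lemmas~\ref{lem:char} and~\ref{lem:alg} now finish the proof.
\end{proof}

\section{Higher Chow groups and the slice filtration}\label{sec:BM}

\subsection{Borel-Moore homology of spaces}
We use the stable motivic homotopy category $\SH$ and its six operations on
spaces \cite[Appendix~A]{Kh1}. Let $k_0\subset k$ be a perfect subfield. For
$\bE\in\SH(k_0)$ and a space $a:X\to\Spec k$, put
\[
h_i(X,\bE)=[\Sigma^i\mathbf 1_X,a^!\bE_k].
\]
These groups are covariant for proper maps and have localization sequences.

Let $\bH$ and $\bK$ be the spectra representing motivic cohomology and
$K$-theory. We put
\[
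\CH_j(X,i)=h_i(X,\Sigma^{-2j,-j}\bH),\qquad
\CH_*(X,i)=\bigoplus_{j\in\Z}\CH_j(X,i).
\]
For quasi-projective schemes these are Bloch's groups, by localization in a
smooth ambient scheme (see also \cite[\S~8]{CD}). For $i=0$ one gets the usual
Chow groups and their push-forward maps.

\begin{prop}\label{prop:Jin}
For spaces $X$, there are isomorphisms $G_i(X)\simeq h_i(X,\bK)$ compatible with
proper push-forward and restriction to open subspaces.
\end{prop}
\begin{proof}
For schemes this is a theorem of Jin. His construction \cite[\S\S~2, 3.1]{Ji}
uses Nisnevich descent, homotopy invariance, the projective bundle formula, the
projection formula and flat base change. All of these hold for spaces
\cite{Kh2}. It gives objects $\bG_X\in\SH(X)$ representing $G$-theory, stable
under smooth pull-back, with $\bG_{\Spec k}=\bK_k$. For proper $f:X\to Y$, it also
gives maps $c_f:\bG_X\to f^!\bG_Y$ adjoint to push-forward. These are compatible
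with composition and smooth base change.

If $f$ is a closed immersion, $c_f$ is invertible by localization. Suppose $f$ is
smooth and proper, with diagonal $\Delta$, and let $p_1,p_2$ be the projections
of $X\times_YX$. Then $\Delta^!(c_{p_1})\circ c_\Delta={\rm id}$ and
$c_{p_1}=p_2^*c_f$. Since $\Delta^!p_2^*$ is an invertible Thom twist, $c_f$ is
invertible.

Let $a:X\to\Spec k$ be proper. Chow's lemma gives a map $g:X'\to X_{\rm red}\subset X$
from a projective scheme that is an isomorphism over a dense open subspace of
$X_{\rm red}$. Both $g$ and $ag$ are composites of maps of the two kinds just
treated. So $g^!c_a$ is invertible, and $c_a$ is invertible on a dense open
subspace. By Noetherian induction, its $!$-restriction to the complement is
invertible. Hence $c_a$ is invertible.

For general $X$, restrict this isomorphism from a compactification \cite{CLO}. A
proper map $X\to Y$ extends to a map of compactifications under which the inverse
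image of $Y$ is $X$, and the compactification of $X$ may be taken to dominate any
given one. The compatibilities of the $c_f$ now give independence of the choice
and covariance.
\end{proof}

\subsection{Vanishing results}
Morel's homotopy $t$-structure on $\SH(k_0)$ \cite{Mo} has homotopy modules
$\pi_t\bE$. These are detected on fields, where they take the values
$\bigoplus_w\bE^{w-t,w}(F)$. We denote the truncations by $\bE_{\ge t}$ and
$\bE_{\le t}$. The functor $\Sigma^{u,v}$ shifts this $t$-structure by $u-v$.

Localization and purity (\cite[Theorem~C.1]{DFJK} if $k$ is imperfect) give the
niveau spectral sequence
\begin{equation}\label{eqn:niveau}
\bigoplus_{x\in X_{(r)}}\bE^{2r-i,r}(k(x))\ \Longrightarrow\ h_i(X,\bE).
\end{equation}
The displayed term involves only $\pi_{i-r}\bE$. Consequently,
\begin{equation}\label{eqn:window}
h_i(X,\bE_{\ge t})=0\ \text{ for }i<t,\qquad
h_i(X,\bE_{\le t})=0\ \text{ for }i>t+\dim X.
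\end{equation}

For a field $F$, the group $H^j(F,\Z(w))$ vanishes if $j>w$ or $w<0$, and the same
holds with torsion coefficients. Hence $\CH_j(X,i)=0$ unless $i\ge0$ and
$-i\le j\le\dim X$. We also use the following theorems.

\begin{enumerate}
\item[(BL)] For $p\ne e$, the map $H^j(-,\Z_{(p)}(w))\to H^j_{\text{\'et}}(-,\Z_{(p)}(w))$
is bijective for $j\le w+1$ and $w\ge0$, on fields and smooth schemes. Also
$H^j(-,\Z/p^\nu(w))=H^j_{\text{\'et}}(-,\mu_{p^\nu}^{\otimes w})$ for $j\le w$
\cite{Vo}.
\item[(GL)] For $p=e$ and a field $F$, one has $H^j(F,\Z/p^\nu(w))=0$ for $j\ne w$
\cite{GL}.
\end{enumerate}

\subsection{The slice filtration}
The slice filtration $f_r\bK\simeq\Sigma^{2r,r}f_0\bK$ is exhaustive, with graded
pieces $s_r\bK\simeq\Sigma^{2r,r}\bH$ \cite{Le}. The spectrum $f_r\bK$ is
$r$-connective \cite{Ba}. We obtain a convergent spectral sequence
\begin{equation}\label{eqn:slice}
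\CH_j(X,i)\ \Longrightarrow\ G_i(X),
\end{equation}
natural for proper maps. Its differentials lower $j$, and lower $i$ by one. In
the filtration of the abutment, smaller values of $j$ correspond to smaller
subgroups.

The Adams operation $\psi^l$ acts on $\bK[1/l]$, and it acts on $s_r\bK[1/l]$ as
$l^r$. The Chern character splits $\bK_\Q$ into its eigenspaces
\cite[\S\S~5, 6]{Ri}. It induces an isomorphism
\[
\tau^\Q:G_i(X)_\Q\xrightarrow{\ \simeq\ }\CH_*(X,i)_\Q.
\]
For any $l\ge2$, this is the unique $\psi^l$-equivariant splitting of the
filtration. For smooth $X$, it is $\xi\mapsto{\rm ch}(\xi)\,{\rm td}(T_X)$
\cite[\S~3]{De}.

\begin{defn}
A prime $p$ is \emph{good} for $(k,d)$ if, for every $i$, the map $\tau^\Q$ lifts
to an isomorphism $G_i(-)_{(p)}\simeq\CH_*(-,i)_{(p)}$ of functors on the category
of spaces of dimension at most $d$ and proper maps.
\end{defn}

\section{Riemann-Roch over algebraically closed fields and number fields}
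\label{sec:closed}

In this section $p$ is odd, and $k$ is either algebraically closed of
characteristic zero or a number field. Put $c=1$ in the first case and $c=2$ in
the second.

\subsection{Uniquely divisible higher Chow groups}
Let $C_{j,i}$ be the functor $\CH_j(-,i)_{(p)}$ on spaces of dimension at most
$d$. We call $2j+i$ its \emph{degree}. A functor is \emph{rational} if its values
are $\Q$-vector spaces.

\begin{lem}\label{lem:rational}
Let $d\ge0$. The functor $C_{j,i}$ is rational unless $-c\le2j+i\le2d-1$ or
$(j,i)=(d,0)$.
\end{lem}
\begin{proof}
Fix $j$ and put $m=2j+i$. Let $D_m$ be the analogue of $C_{j,i}$ with
coefficients $\Q_p/\Z_p$. There is an exact sequence
\begin{equation}\label{eqn:coeff}
D_{m+1}\to C_{j,i}\to C_{j,i}\otimes\Q\to D_m.
\end{equation}
In \eqref{eqn:niveau}, a point $x\in X_{(r)}$ contributes
$H^{2r-m}(k(x),\Q_p/\Z_p(r-j))$ to $D_m(X)$. By (BL), this is zero or a Galois
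cohomology group. Hence $D_m=0$ for $m>2d$.

We also have $D_m=0$ for $m\le-c$. Indeed, ${\rm cd}_p\,k(x)$ is at most $r$ if
$c=1$, and at most $r+2$ if $c=2$. The only term not covered by this bound is
$H^2(F,\Q_p/\Z_p(w))$, with $F$ a number field and $w\ge2$. It vanishes by a
theorem of Soul\'e \cite{So1}.

It remains to treat $m=2d$ with $i=2w>0$. Here $D_{2d}(X)$ injects into
$\bigoplus_{x\in X_{(d)}}H^0(k(x),\Q_p/\Z_p(w))$. The map
$H^0(F,\Q(w))\to H^0(F,\Q_p/\Z_p(w))$ is zero for finitely generated $F$, since
its target is finite. It is thus zero for all $F$. So the last map of
\eqref{eqn:coeff} vanishes, and $C_{j,i}$ is rational.
\end{proof}

\subsection{The zero-dimensional component}

\begin{lem}\label{lem:alb}
Let $k$ be algebraically closed of characteristic zero. On the category of all
spaces and proper maps, the component $\tau_0:G_0\to\CH_0(-)_\Q$ of $\tau^\Q$ lifts
to a natural transformation $\rho:G_0\to\CH_0(-)[1/2]$.
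\end{lem}
\begin{proof}
First let $X$ be smooth, projective and connected, and let $T\subset\CH_0(X)$ be
the Albanese kernel. The group of zero-cycle classes of degree zero is divisible,
and the Albanese map is bijective on torsion \cite{Ro}. Hence $T$ is uniquely
divisible. It thus suffices to lift $\tau_0$ naturally modulo $T$, since
\[
\CH_0(X)=\CH_0(X)_\Q\times_{(\CH_0(X)/T)_\Q}\CH_0(X)/T.
\]

Put $A=\Pic^0(X)$. We identify $\Pic^0(A)=\Alb(X)(k)$ with the degree zero part of
$\CH_0(X)/T$. Choose $x_0\in X(k)$, and let $\sP$ be the Poincar\'e bundle on
$X\times A$ that is trivial on $x_0\times A$. For $\xi\in G_0(X)$, put
\[
\lambda(\xi)=\det R{\rm pr}_{A*}(\xi\otimes\sP)\in\Pic(A),\qquad
\bar\rho(\xi)=\chi(\xi)[x_0]+\tfrac12\big(\lambda(\xi)-[-1]^*\lambda(\xi)\big).
\]
The difference in parentheses lies in $\Pic^0(A)$, so
$\bar\rho(\xi)\in(\CH_0(X)/T)[1/2]$. Replacing $x_0$ by $x_1$ subtracts
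$\chi(\xi)([x_1]-[x_0])$ from $\lambda(\xi)$. So $\bar\rho$ is independent of
$x_0$.

Let $f:X\to Y$ be a pointed map and let $\hat f:\Pic^0(Y)\to\Pic^0(X)$ be
pull-back. Then $(f\times1)^*\sP_Y=(1\times\hat f)^*\sP_X$. It follows that
$\lambda(f_*\xi)=\hat f^*\lambda(\xi)$, and so $\bar\rho$ is covariant.

Write $\tau_j(\xi)$ for the $j$-dimensional component of $\tau^\Q(\xi)$.
Grothendieck-Riemann-Roch gives
\[
\lambda(\xi)=\sum_{j\ge0}\frac1{(j+1)!}\,
{\rm pr}_{A*}\big(\tau_j(\xi)\cdot c_1(\sP)^{j+1}\big)\quad\text{in }\Pic(A)_\Q.
\]
The operator $[m]^*$ multiplies the $j$-th term by $m^{j+1}$. The only
eigenvalues of $[2]^*$ on $\Pic(A)_\Q$ are $2$ and $4$, so the terms with $j\ge2$
vanish. The antisymmetric part of $\lambda(\xi)$ is therefore the term $j=0$,
which is the class of $\tau_0(\xi)-\chi(\xi)[x_0]$. Hence $\bar\rho$ lifts $\tau_0$
modulo $T$. This defines $\rho$ on smooth projective schemes.

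Next let $X$ be a proper space. Chow's lemma, resolution of singularities and
induction give an envelope $g:Y\to X$ with $Y$ smooth and projective. This means
that every point of $X$ has a preimage with the same residue field. Choose such
an envelope $Y_1\to Y\times_XY$ as well. By \eqref{eqn:gr}, $G(X)$ is the colimit
of $G$ on the \v Cech nerve of any envelope, since every fiber has a section. We
obtain a coequalizer
\[
G_0(Y_1)\rightrightarrows G_0(Y)\to G_0(X).
\]
So $\rho(g_*\xi)=g_*\rho(\xi)$ is well defined. Taking disjoint unions of
envelopes shows that it is independent of $Y$ and covariant.

Finally, compactify an arbitrary space $X$ as $\overline X$. Then $G_0(X)$ and
$\CH_0(X)$ are the cokernels of push-forward from $\overline X\setminus X$ to
$\overline X$, so $\rho$ descends to $X$. Independence of $\overline X$ and
covariance follow as at the end of the proof of Proposition~\ref{prop:Jin}. The
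rational equality with $\tau_0$ persists through both extensions.
\end{proof}

\subsection{Splitting the filtration}

\begin{prop}\label{prop:closed}
An odd prime $p$ is good for $(k,d)$ if $k$ is algebraically closed of
characteristic zero and $p>d$, or if $k$ is a number field and $p>d+1$.
\end{prop}
\begin{proof}
Let $l\ge2$ be a primitive root modulo $p$ and put $\psi=\psi^l$. We regard the
$p$-localization of \eqref{eqn:slice} as a spectral sequence in the abelian
category of functors from spaces of dimension at most $d$ to
$\Z_{(p)}[\psi]$-modules.

Suppose that $\psi$ acts on two such functors by $l^{-j}$ and $l^{-j'}$, with
$j\ne j'$. All $\Ext$ groups between them, including $\Hom$, are killed by
$l^{-j}-l^{-j'}$. They therefore vanish if $p-1\nmid j-j'$ or if one of the two
functors is rational.

Call $C_{j,i}$ and $C_{j',i'}$ \emph{linked} if $j>j'$, $i'\in\{i,i-1\}$,
$p-1\mid j-j'$, and neither is rational. Their degrees then differ by at least
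$2p-2+i-i'$. If $i>0$, Lemma~\ref{lem:rational} bounds this difference by
$2d-1+c$. If $i=0$, then $i'=0$ and $0\le j'<j\le d$. Hence a linked pair can
exist only when $k$ is algebraically closed, $d=p-1$, $i'=i$, $j=j'+d$, and
\[
\text{(a)}\ \ (j',i)=(0,0)\qquad\text{or}\qquad\text{(b)}\ \ 2j'+i=-1.
\]

In particular, all differentials vanish. Moreover, $G_i(-)_{(p)}$ is
$\psi$-equivariantly the direct sum of its graded pieces, except that a linked
pair contributes a summand $B$ with an exact sequence
\[
0\to C\to B\to C'\to0,\qquad C=C_{j',i},\quad C'=C_{j'+d,i}.
\]
We must split this sequence compatibly with $\tau^\Q$.

In case (a), we use the map $\rho$ of Lemma~\ref{lem:alb}. Its restriction to
$C=\CH_0(-)_{(p)}$ is the identity on $\Spec k$. It is then the identity on all
spaces, by naturality. So $\rho$ is the required retraction.

In case (b), we show that the sequence splits $\psi$-equivariantly. For a functor
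$A$ that is additive on disjoint unions, let $A^c(X)$ be the direct sum of one
copy of $A(\Spec k)$ for each proper connected component of $X$. Push-forward on
the proper components, and zero on the others, defines a natural map $A\to A^c$.
For each $X$, it is split by choosing a point on each proper component.

We claim that $\ker(C\to C^c)$ is rational. The splittings just chosen show that
\eqref{eqn:coeff} stays exact on passing to these kernels. As $D_{-1}=0$, it is
enough to show that $D_0\to D_0^c$ is injective.

By \eqref{eqn:niveau}, $D_0(X)$ is generated by push-forwards from closed points.
Since $j'\le-1$, (BL) gives $D_0(Y)=H^2_{\text{\'et}}(Y,\Q_p/\Z_p(1-j'))$ for a
smooth connected curve $Y$. This is zero if $Y$ is affine. It is $\Q_p/\Z_p$ if
$Y$ is projective, and then the split surjection $D_0(Y)\to D_0(\Spec k)$ is
bijective. By Chow's lemma, any two closed points of a connected proper space are
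joined by a chain of images of smooth projective curves. In a connected space
that is not proper, every closed point is joined by such a chain to the image of
a proper map from a smooth affine curve. The claim follows.

Consequently $\Ext^1(C',C)\to\Ext^1(C',C^c)$ is injective. The image of the class
of $B$ is the pull-back of the class of $B^c$ in $\Ext^1(C'^c,C^c)$. The functor
$C'$ has degree $2d-1>0$, so $C'^c$ is rational by the case of dimension zero of
Lemma~\ref{lem:rational}. The last $\Ext$ group thus vanishes, and $B$ splits.
\end{proof}

\section{Riemann-Roch over arbitrary fields}\label{sec:general}

In this section $p$ is odd and all spectra are localized at $p$. The subfield
$k_0\subset k$ is one of $\mathbb F_e$, $\overline\Q$, $\Q$. We assume that
\begin{equation}\label{eqn:range}
d\le p-2,\qquad\text{and}\qquad d\le p-3\ \text{ if }k_0=\Q.
\end{equation}

We work in the direct factor $\SH(k_0)^+_{(p)}$ on which the Hopf map vanishes.
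It contains $\bH$ and $\bK$, and it is stable under truncation. Its unit $\bS$
satisfies $\pi_0\bS=\pi_0\bH$ \cite{Mo}.

\subsection{Truncations of motivic cohomology}
The next lemma is a form of Kahn's results \cite{Ka1,Ka3}.

\begin{lem}\label{lem:Kahn}
Let $p\ne e$ and $b,\nu\ge1$. There are a finite extension $L/k_0$ and an
endomorphism of $\bU=\Sigma^{0,-b}\bS\wedge(\Spec L)_+$ whose cofiber $\bM$ is
killed by a power of $p$ and satisfies $\bM\wedge\bH\simeq(\bH/p^\nu)_{\ge b}$.
\end{lem}
\begin{proof}
Let $L$ be the splitting field of $W=\mu_{p^\nu}^{\otimes b}$. Its Galois group
$\Gamma\subset(\Z/p^\nu)^\times$ is cyclic, say of order $g$. Let a generator
$\sigma$ act on $W$ by the integer $u$. We can arrange that $u^g-1$ has $p$-adic
valuation exactly $\nu$. This is automatic if $p\mid g$. If $p\nmid g$, it holds
for $u$ or for $u+p^\nu$. A generator of $W$ then gives an exact sequence of
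\'etale sheaves
\begin{equation}\label{eqn:res}
0\to\Z_{(p)}[\Gamma]\xrightarrow{\sigma-u}\Z_{(p)}[\Gamma]\to W\to0.
\end{equation}

Let $\bM$ be the cofiber of $\sigma-u$ on $\bU$. It is killed by $p^{2\nu}$,
because $\sigma-u$ divides $1-u^g$ in $\Z[\Gamma]$. Our generator of
$H^0(L,\Z/p^\nu(b))$ is killed by $\sigma-u$. It therefore defines a map of
motives $\phi:\bM\wedge\bH\to\bH/p^\nu$. By \eqref{eqn:res}, $\phi$ is an
isomorphism after \'etale sheafification.

Let $F$ be a field over $k_0$. The groups $(\bM\wedge\bH)^{j,w}(F)$ fit in a long
exact sequence with $\sigma-u$ acting on $H^*(F\otimes_{k_0}L,\Z_{(p)}(w-b))$. If
$w\ge b$, (BL) and the five lemma show that they agree with their \'etale
analogues for $j\le w-b$. The same is true for $\bH/p^\nu$, so $\phi$ is bijective
in this range. If $j\le w-b<0$, both sides vanish. Thus $\phi$ is an isomorphism on
$\pi_t$ for $t\ge b$. Its source is $b$-connective, and the lemma follows.
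\end{proof}

\begin{lem}\label{lem:key}
Let $\bL'$ be a finite extension of spectra $\Sigma^{2t,t}\bH$ with $t\ge p-1$. Let
$a\in\Z$ and $\nu\ge1$, and put $\bB=\Sigma(\bL'_{\le a+d})$. Then the map
$\bH_{\ge a}\to\bH/p^\nu$ factors through a spectrum $\bA$ with $\bA_\Q=0$ and
$[\bA,\bB]=0$.
\end{lem}
\begin{proof}
If $a\le0$, then $\bB=0$, since $\bL'$ is $(p-1)$-connective. So assume $a\ge1$.
If $p=e$, we can take $\bA=(\bH/p^\nu)_{\ge a}$, which is zero by (GL). Assume
therefore that $p\ne e$. Let $L$, $\bU$, $\bM$ be as in Lemma~\ref{lem:Kahn}, for
any $b\ge1$ and any power of $p$.

\emph{Step 1: maps from fields.} Since $L$ is a field,
$[\Sigma^{u,v}(\Spec L)_+,\bB]$ is either zero or the group of maps to
$\Sigma\bL'$. It thus has a finite filtration by subquotients of the groups
$H^{2t+1-u}(L,\Z_{(p)}(t-v))$ with $t\ge p-1$.

The group $H^j(L,\Z_{(p)}(w))$ vanishes for $j\ge2$ if $L$ is finite or
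$\overline\Q$, and for $j\ge4$ if $L$ is a number field. Rationally this follows
from the theorems of Quillen and Borel, and for torsion it follows from (BL); see
\cite[Chapter~VI]{We}. Hence
\begin{equation}\label{eqn:fields}
[\Sigma^{u,v}\bU,\bB]=0\quad\text{for all $v$ and }
\begin{cases}u\le2p-5&\text{if }k_0=\Q,\\ u\le2p-3&\text{otherwise.}\end{cases}
\end{equation}

\emph{Step 2: the cofiber of the unit.} Let $\bC$ be the cofiber of $\bS\to\bH$.
By \cite[Theorem~1.1]{HKO}, $\bH/p\wedge\bH/p$ is the sum of copies of $\bH/p$
indexed by the Milnor monomials. The generators are $\tau_r$, for $r\ge0$, in
bidegree $(2p^r-1,p^r-1)$, and $\xi_r$, for $r\ge1$, in bidegree $(2p^r-2,p^r-1)$.
The spectrum $\bH/p\wedge\bS/p$ accounts for the monomials $1$ and $\tau_0$. So
$\bC\wedge\bH/p\wedge\bS/p$ is the sum of $\Sigma^{2p-2,p-1}\bH/p$ and a
$p$-connective spectrum.

The spectrum $\bM\wedge\bC$ is bounded below and killed by a power of $p$.
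Smashing it with $\bH/p\wedge\bS/p$ reduces its lowest homotopy module modulo $p$.
It follows that $\bM\wedge\bC$ is $(b+p-1)$-connective. It also follows that
$\pi_{b+p-1}(\bM\wedge\bC)/p$ is generated by a section over $L$, coming from
$\Sigma^{2p-2,p-1}\bU$. Lifting this section gives a map
$\Sigma^{2p-2,p-1}\bU\to\bM\wedge\bC$. It is surjective on $\pi_{b+p-1}$, as $p$ is
nilpotent there.

The spectrum $\bB$ is concentrated in degrees at most $a+d+1$. Therefore
$[\Sigma^s\bM\wedge\bC,\bB]$ vanishes if $s+b+p-1>a+d+1$, and it injects into
$[\Sigma^{s+2p-2,p-1}\bU,\bB]$ in case of equality. We combine this and
\eqref{eqn:fields} with the exact sequence
\begin{equation}\label{eqn:three}
[\Sigma^s\bM\wedge\bC,\bB]\to[\Sigma^s\bM\wedge\bH,\bB]\to[\Sigma^s\bM,\bB].
\end{equation}

\emph{Step 3: $k_0=\Q$.} Take $b=a$ and $s=0$. The first group in
\eqref{eqn:three} vanishes because $d\le p-3$. The last vanishes by
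\eqref{eqn:fields} with $u=0,1$. So $\bA=(\bH/p^\nu)_{\ge a}$ works.

\emph{Step 4: $k_0\ne\Q$.} Take $b=a+1$ and $s\in\{-1,0,1\}$. The last group in
\eqref{eqn:three} vanishes by \eqref{eqn:fields} with $u\le2$. The first vanishes
by Step~2, using \eqref{eqn:fields} with $u=2p-3$ when $s=-1$. Put
\[
\bT=(\bH/p^\infty)_{\ge a+1}=\colim_m(\bH/p^m)_{\ge a+1}.
\]
The Milnor exact sequence gives $[\bT,\bB]=[\Sigma^{-1}\bT,\bB]=0$.

We next show that $\pi_a\bH\otimes\Q_p/\Z_p=0$. This means that
$H^j(F,\Z(w))\otimes\Q_p/\Z_p=0$ for $j=w-a$ and fields $F\supset k_0$. For
$k_0=\overline\Q$, it is \cite[Theorem~3.1]{Ka4}. For $k_0=\mathbb F_e$, a class
in $H^j(F,\Z(w))$ comes from a smooth $k_0$-variety $Y$. The Frobenius weights on
$H^{j'}(Y_{\overline k_0},\Q_p)$ are at most $2j'$ \cite{Del}, and $2j'<2w$ for
$j'\le j$. So $H^j_{\text{\'et}}(Y,\Z_p(w))$ is finite. The map
\[
H^j(F,\Z(w))\otimes\Q_p/\Z_p\to H^j_{\text{\'et}}(F,\Q_p/\Z_p(w))
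\]
is therefore zero. It is injective by (BL), which proves the assertion.

Thus $(\bH_{\ge a})/p^\infty$ is $(a+1)$-connective. The cofiber of its map to
$\bH/p^\infty$ is $(\bH_{\le a-1})/p^\infty$, which lies in degrees at most $a$.
Hence $(\bH_{\ge a})/p^\infty\simeq\bT$. Now take $\bA=(\bH_{\ge a})/p^\nu$. It
sits in a cofiber sequence $\Sigma^{-1}\bT\to\bA\to\bT$, so $[\bA,\bB]=0$.
\end{proof}

\subsection{Splitting the filtration}

\begin{prop}\label{prop:general}
Under the assumption \eqref{eqn:range}, the prime $p$ is good for $(k,d)$.
\end{prop}
\begin{proof}
Let $\psi=\psi^l$, where $l\ge2$ is a primitive root modulo $p$. For all $i$ and
$r$, and for $\dim X\le d$, we construct a natural section of
\begin{equation}\label{eqn:edge}
h_i(X,f_r\bK)\to h_i(X,s_r\bK)
\end{equation}
whose image lies rationally in the $l^r$-eigenspace of $\psi$. This suffices,
because the long exact sequences of the slice filtration then break into split
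short exact sequences, compatibly with $\tau^\Q$.

Put $a=i-r-d$ and choose $m>\max(p,a+d)$. The spectrum $f_0\bK/f_m\bK$ is killed by
$\prod_{t=0}^{m-1}(\psi-l^t)$. Group these factors according to $t$ modulo $p-1$.
Different groups are coprime in $\Z_{(p)}[\psi]$. So $f_0\bK/f_m\bK$ has a direct
summand $\bL$ containing exactly the slices with $p-1\mid t$. There is a cofiber
sequence
\[
\bL'\to\bL\xrightarrow{\pi}\bH
\]
with $\bL'$ as in Lemma~\ref{lem:key}.

The polynomial $P(\psi)=\prod_{t=1}^{m-1}(\psi-l^t)$ kills $\bL'$. On $\bL$, it
therefore factors as $s\pi$ for some $s:\bH\to\bL$. The endomorphism $\pi s$ of
$\bH$ is a scalar, and evaluation on the unit shows that it is $P(1)$. This is a
unit times $p^\nu$ for some $\nu\ge1$. After rescaling $s$, we have $\pi s=p^\nu$.

Let $\overline\bL$ be the cofiber of $\bL'_{\ge a+d+1}\to\bL$. We obtain a map of
cofiber sequences
\[
\begin{CD}
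\bH @>{p^\nu}>> \bH @>>> \bH/p^\nu\\
@V{s}VV @| @VVV\\
\overline\bL @>{\pi}>> \bH @>>> \bB,
\end{CD}
\]
with $\bB=\Sigma(\bL'_{\le a+d})$. Take $\bA$ from Lemma~\ref{lem:key} and choose a
null-homotopy of $\bA\to\bH/p^\nu\to\bB$. It induces a null-homotopy of
$\bH_{\ge a}\to\bB$, and hence a lift $\sigma:\bH_{\ge a}\to\overline\bL$ of the
canonical map to $\bH$.

Rationally, $\bA$ and $\bH/p^\nu$ are both zero. So the rationalization of our
null-homotopy is the one obtained by factoring through $(\bH/p^\nu)_\Q=0$. It
follows that $\sigma_\Q$ is the restriction of $p^{-\nu}s$.

Now apply $h_i(X,\Sigma^{2r,r}-)$. By \eqref{eqn:window} and the choice of $a$ and
$m$, this functor inverts the three maps
\[
\bH_{\ge a}\to\bH,\qquad\bL\to\overline\bL,\qquad f_0\bK\to f_0\bK/f_m\bK.
\]
So $\sigma$ induces a natural section of \eqref{eqn:edge}. In particular, $\pi$
induces a surjection. Rationally, the image of the section therefore lies in that
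of $P(\psi)$, which is killed by $\psi-1$. Under Bott periodicity
$\Sigma^{2r,r}f_0\bK\simeq f_r\bK$, the operator $\Sigma^{2r,r}\psi$ corresponds to
$l^{-r}\psi$. The image is thus in the required eigenspace.
\end{proof}

\section{The Riemann-Roch theorem for Deligne-Mumford stacks}

\subsection{Construction of the isomorphism}
We prove the existence statements of Theorems~\ref{thm:A} and~\ref{thm:B}. Put
$M=2\cdot d!$ for the first theorem, and let $M$ be as stated for the second. Put
$\Lambda=\Z[1/M]$. By Propositions~\ref{prop:closed} and~\ref{prop:general},
every prime $p\nmid M$ is good for $(k,d)$.

Fix $i$ and put $D=2\prod_{r=1}^{d+i+1}(2^r-1)$. After inverting $D$, the
eigenvalues $2^{-j}$ of $\psi^2$, for $-i-1\le j\le d$, have invertible
differences. So the differentials of \eqref{eqn:slice} into and out of the groups
$\CH_j(X,i)[1/D]$ vanish, and the eigenspace decomposition lifts $\tau^\Q$ to an
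isomorphism over $\Lambda[1/D]$.

Any $\Lambda$-module $A$ is the fiber product over $A_\Q$ of $A[1/D]$ and the
finitely many $A_{(p)}$ with $p\mid D$ and $p\nmid M$. Our isomorphisms over these
rings all lift $\tau^\Q$. They therefore glue to a natural isomorphism
\[
\tau_X:G_i(X)_\Lambda\xrightarrow{\ \simeq\ }\CH_*(X,i)_\Lambda
\]
on spaces of dimension at most $d$.

For $\sX\in\St_k(d,N)$ and $R$ in which $NM$ is invertible, define
\[
\tau_\sX:G_i(\sX)_R\xrightarrow{\ \vartheta_\sX\ }G_i((J_\sX)_c)_R
\xrightarrow{\ \tau_{(J_\sX)_c}\ }\CH_*(J_\sX,i)_R.
\]
By Theorem~\ref{thm:C}, this is an isomorphism and is covariant for tame proper
morphisms. In the setting of Theorem~\ref{thm:A}, we have $J_\sX=I_\sX$ and every
proper morphism is tame. This gives \eqref{eqn:main}. \qed

\subsection{Optimality of the coefficients}
We prove the converse statements. Suppose that covariant isomorphisms exist over
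$R$ for $i=0$, and let $p$ be a prime that is not invertible in $R$. Choose a
residue field $\kappa$ of $R$ of characteristic $p$. For each morphism $f$ below,
$f_*$ must have the same rank on $G_0\otimes\kappa$ as on the Chow groups of the
inertia tensored with $\kappa$. We obtain a contradiction in each case.

(1) \emph{Suppose $p\mid N$.} If $p\ne e$, take
$f:\mathbb A^1\to[\mathbb A^1/\mu_p]$. It sends $[\sO]$ to the regular
representation in $G_0([\mathbb A^1/\mu_p])=R(\mu_p)$, which is nonzero modulo
$p$. On the other hand, $\CH_*(\mathbb A^1)$ is generated by the fundamental
class, whose image is divisible by $p$. If $p=e$, take $f:\Spec k\to B(\Z/p)$. It
induces multiplication by $p$ on $G_0=\Z$ and an isomorphism on the Chow side.

(2) \emph{Suppose $p\le d$.} Let $f:\mathbb P^p\to\mathbb P^p$ raise the coordinates
to the $p$-th power. It acts on $\CH_j$ by $p^j$, so it has rank one modulo $p$.
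On $G_0$, the map $f_*$ is the transpose of $f^*$ for the unimodular pairing
$(\xi,\eta)\mapsto\chi(\xi\eta)$. Put $x=[\sO(1)]-1$. Then $f^*$ is the
endomorphism $x\mapsto x^p$ of $\kappa[x]/(x^{p+1})$, which has rank two.

(3) \emph{Suppose $p=d+1$ and $k$ has a central division algebra of degree $p$.}
Let $X$ be its Severi-Brauer variety, and take $f:X\to\Spec k$. Then $f_*$ is
surjective on $G_0$, as $\chi(\sO_X)=1$. It vanishes on Chow groups modulo $p$,
as every closed point of $X$ has degree divisible by $p$.

Global fields have central division algebras of every degree. These cases
therefore complete the proof of Theorem~\ref{thm:B}, and that of
Theorem~\ref{thm:A} for $d\ge2$.

It remains to show that $2\in R^\times$ in Theorem~\ref{thm:A} when $d=1$. Let $Y$
be the smooth projective curve $y^2=x^5-x$, of genus two. The automorphisms
\[
(x,y)\mapsto(-x,\sqrt{-1}\,y),\qquad(x,y)\mapsto(1/x,\sqrt{-1}\,y/x^3)
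\]
generate a quaternion group $Q$ of order eight. Stabilizers of points are cyclic,
so all orbits have even size. Since $H^2(Q,k^\times)=0$, every invariant line
bundle can be linearized. By Hilbert's Theorem~90, it then comes from an
invariant divisor. So every class in $\Pic(Y)^Q$ has even degree.

Let $z$ be the zero-dimensional component of $\tau_Y[\sO_Y]$. By covariance, $z$
lies in $(\Pic(Y)_R)^Q$, which equals $\Pic(Y)^Q\otimes R$ because $R$ is flat
over $\Z$. Hence $\deg z\in2R$. But $\chi(\sO_Y)=-1$, so covariance for
$Y\to\Spec k$ shows that $\deg z$ is a unit. Thus $2\in R^\times$. \qed

\end{document}
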